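\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Tait's first conjecture and minimal diagrams of welded knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reduced alternating diagrams of classical and virtual knots have the least possible number of crossings. We show that for welded knots this fails by an exponential margin: there are reduced alternating diagrams on the torus with $n$ crossings that are welded equivalent to diagrams with at most $2\log_2 n+1$ crossings. This is optimal up to the factor $2$. We also prove a conjecture of Boden and Karimi by constructing alternating welded knots with no alternating minimal diagram, and we show that the size of the smallest alternating diagram is not bounded by any polynomial in the welded crossing number. Finally, we show that the welded crossing number of a classical knot can be less than $\frac12+\ep$ times its ordinary crossing number.
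\end{abstract}

\maketitle

\section*{Introduction}

Tait's first conjecture says that a reduced alternating diagram realizes the crossing number of its knot. It was proved by Kauffman, Murasugi, and Thistlethwaite by means of the Jones polynomial \cite{Ka87,Mu87,Th87}. The same circle of ideas gave his second conjecture, on the invariance of the writhe, and Menasco and Thistlethwaite proved his third, on flypes \cite{MT}.

These theorems extend to virtual knots \cite{Ka99}. After work of Adams, Fleming, Levin, and Turner on knots in a fixed thickened surface \cite{AFLT}, Boden and Karimi proved the first two conjectures for virtual links \cite{BK1} (see also \cite{BKS}), and Kindred proved the third \cite{Ki}. Moreover, by a theorem of Manturov \cite{Ma}, extended to links in \cite{BR}, allowing virtual diagrams does not lower the crossing number of any classical knot.

Welded knots are obtained from virtual knots by allowing adjacent overcrossings to be interchanged \cite{FRR}. They present ribbon tori in $S^4$ \cite{Sa}. The knot group and its peripheral structure are welded invariants, so distinct classical knots remain distinct, but the Jones polynomial is lost. In \cite[\S5]{BK1}, Boden and Karimi asked whether the Tait conjectures hold for welded links. In \cite[\S7]{BK2} they showed that the second one does not. They left the first as an open problem, and they conjectured that some alternating welded knot has only non-alternating minimal diagrams.

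We settle the problem, prove the conjecture, and show that the welded analogue of Manturov's theorem is false. Write $c_w(K)$ for the least number of classical crossings in any diagram welded equivalent to $K$. The following statement collects Theorems \ref{thm:exp}, \ref{thm:nonalt}, and \ref{thm:classical}.

\begin{theorem*}
\leavevmode
\begin{itemize}
\item[(i)] For infinitely many $n$, there is a reduced alternating knot diagram on the torus with $n$ crossings whose welded knot satisfies $c_w(K)\le 2\log_2 n+1$. In the other direction, $c_w(K)\ge \log_2 n+1$ for every knot with a reduced alternating diagram with $n\ge 2$ crossings.
\item[(ii)] For every $d\ge 2$, there is an alternating welded knot with $c_w(K)\le 2^{d+2}(d+4)+6$, all of whose alternating diagrams have more than $2^{(d+1)^2}$ crossings.
\item[(iii)] For every $\ep>0$, there is a classical knot $K$ with $c_w(K)<(\frac12+\ep)\,c(K)$.
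\end{itemize}
\end{theorem*}

The upper bounds have a common source. In a welded diagram, a strand can be made to pass under any arc at the cost of one crossing, however far away that arc is. A conjugate of a meridian therefore needs to be produced only once, and can then be used repeatedly. A twist region with arbitrary signs conjugates its two strands by a long word, and for suitable signs this word can be produced by repeated doubling. For (iii), the saving comes from an identity for powers of a commutator. The lower bound in (ii) rests on a rigidity property of the spanning trees of an alternating diagram (Proposition \ref{prop:three}), and the one in (iii) on the Kauffman polynomial.

The moves of Lemma \ref{lemma:moves} are not new. They belong to the arrow calculus of Meilhan and Yasuhara \cite{MY} and to the theory of welded graphs \cite{AMY}. The use of the matrix-tree theorem for alternating knots goes back to Crowell \cite{Cr} and was carried over to virtual links in \cite{BK2}. Proposition \ref{prop:three} is related to the characterization of the $(2,n)$ torus knots among classical alternating knots by their Alexander coefficients \cite[\S4]{OS}. The commutator identity is in the spirit of those of Culler \cite{Cu}, and we claim no originality for it. The lower bound in (iii) is an application of standard inequalities; see \cite{St} for related estimates on semiadequate links. The knots in (iii) are given by non-alternating diagrams, and we do not decide whether a \emph{planar} reduced alternating diagram is always minimal among welded diagrams (Problem \ref{prob:planar}).

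The paper is organized as follows. Section \ref{sec-1} describes welded knots in terms of words and recalls the Alexander ideal. Section \ref{sec-2} introduces a family of reduced alternating diagrams on the torus and puts them in a normal form (Proposition \ref{prop:normal}). Section \ref{sec-3} treats spanning trees. Parts (i) and (ii) are proved in Section \ref{sec-4}. Section \ref{sec-5} contains the proof of (iii) and some open problems.

\bigskip
\noindent\emph{Notation.} We write $u^w=w^{-1}uw$. The number of classical crossings of a diagram $D$ is $c(D)$, and virtual crossings are never counted. For a classical knot $K$, the ordinary crossing number is $c(K)$.

\section{Welded knots and word diagrams}\label{sec-1}

In this section we fix conventions and set up the moves used in the rest of the paper.

\subsection{Welded knots}
An oriented virtual knot diagram is determined, up to detour moves, by its Gauss diagram. This is an oriented circle with one signed arrow for each classical crossing, having its tail at the overcrossing and its head at the undercrossing. Two diagrams are \emph{welded equivalent} if they are related by Reidemeister moves, detour moves, and interchanges of adjacent tails. A \emph{welded knot} is an equivalence class.

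An \emph{arc} runs from one undercrossing to the next. The group of a diagram is generated by the arcs, with a relation $z=x^{y^\ep}$ whenever $x$ passes under $y$ at a crossing of sign $\ep$ and continues as $z$. It is a welded invariant.

A diagram is \emph{alternating} if heads and tails alternate around the circle, that is, if every arc has exactly one overcrossing. A welded knot is alternating if it has such a diagram. Every diagram can be drawn without virtual crossings on a closed oriented surface in such a way that the complementary regions are disks. Following \cite{BK1}, it is \emph{reduced} if it has no nugatory crossing, meaning a crossing at which a separating simple closed curve on this surface cuts the diagram in two without meeting it elsewhere.

\subsection{Word diagrams}

\begin{definition}
A \emph{word diagram} is an oriented circle, divided into edges by a finite nonempty set of vertices, together with a word on each edge in the letters $v^{\pm1}$, where $v$ ranges over the vertices. Its \emph{size} is the sum of the lengths of these words.
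\end{definition}

To obtain a Gauss diagram, expand each vertex to an interval. For each occurrence of a letter $v^\ep$ on an edge, draw an arrow of sign $\ep$ with its tail in the interval of $v$ and its head on the edge, placing the heads in the order given by the word. The order of the tails within an interval does not affect the welded knot. The number of crossings equals the size, and an edge from $u$ to $v$ with word $w$ imposes the relation $v=u^w$. Conversely, every knot diagram is a word diagram whose vertices are its arcs.

\begin{lemma}\label{lemma:moves}
The following operations and their inverses preserve the welded knot.
\begin{itemize}
\item[(W1)] Delete a subword $v^\ep v^{-\ep}$.
\item[(W2)] Delete a letter $v^{\pm1}$ from the beginning of the edge leaving $v$.
\item[(W3)] Erase a vertex that occurs in no word, concatenating the adjacent words; or contract an edge with the empty word, identifying its ends. At least one vertex must remain.
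\item[(W4)] If an edge from $u$ to $v$ has word $w$, replace an occurrence of $v^{\pm1}$ on a different edge by $w^{-1}u^{\pm1}w$.
\end{itemize}
\end{lemma}

\begin{proof}
After reordering tails, (W1) is a Reidemeister 2 move and (W2) is a Reidemeister 1 move. Operation (W3) does not change the Gauss diagram.

For (W4), we may subdivide the edge using (W3) and treat one letter at a time, so suppose that $w=y^\ep$. Let $c$ be the crossing at which $u$ passes under $y$ and becomes $v$. The given occurrence of $v^{\pm1}$ is a strand passing under $v$ at another crossing $c'$. By reordering tails and applying detour moves, we can place $c'$ immediately after $c$ on the arc $v$. Now push the strand underneath $c$, by a Reidemeister 2 move and a Reidemeister 3 move. It then passes under the other three half-edges at $c$, and it reads $y^{-\ep}u^{\pm1}y^\ep$.
\end{proof}

By (W1), a word can be replaced by any freely equal word. Combined with (W4), this also allows $u$ to be replaced by $wvw^{-1}$ on a different edge. Thus an edge can be read in either direction, provided that its word is inverted when it is read backwards.

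\begin{lemma}\label{lemma:finger}
Let $v$ be a vertex and $w$ a word. At the cost of adding two edges, with words $w$ and $w^{-1}$, one can introduce a new vertex $p$ and replace any number of disjoint subwords $w^{-1}v^{\pm1}w$ on the old edges by $p^{\pm1}$.
\end{lemma}

\begin{proof}
Use (W3) and (W1) to insert an edge with word $ww^{-1}$ immediately after $v$. Subdivide it at its midpoint $p$, and apply the inverse of (W4).
\end{proof}

\subsection{The Alexander ideal}
A diagram with $N\ge1$ crossings has $N$ arcs. Its Alexander matrix is the $N\times N$ matrix of the linear relations
\begin{equation}\label{eqn:alex}
z=t^\ep x+(1-t^\ep)y,
\end{equation}
one for each relation $z=x^{y^\ep}$. The minors of order $N-1$ generate an ideal $I(K)\subset\ZZ[t^{\pm1}]$. This is the first elementary ideal of the group, so it is a welded invariant. It can be computed in the same way from any word diagram, with one generator for each vertex and one relation for each edge. Let $\det(K)\ge0$ generate the image of $I(K)$ in $\ZZ$ under $t\mapsto-1$. We record a standard estimate.

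\begin{lemma}\label{lemma:det}
If $K$ has a diagram with $N\ge1$ crossings, then $\det(K)\le 2^{N-1}$.
\end{lemma}

\begin{proof}
At $t=-1$, each row has the form $(y-x)+(y-z)$. By multilinearity, a minor of order $N-1$ is a sum of $2^{N-1}$ minors of incidence matrices of directed graphs. Each of these is $0$ or $\pm1$.
\end{proof}

For alternating diagrams there is a lower bound, which extends Bankwitz's inequality to virtual knots.

\begin{theorem}[{\cite[\S1]{BK1}, \cite{BK2}}]\label{thm:bankwitz}
If $K$ has a reduced alternating diagram with $n\ge2$ crossings, then $\det(K)\ge n$.
\end{theorem}

\section{Alternating knots in the thickened torus}\label{sec-2}

In this section we associate an alternating diagram to each word of a certain form, and we describe many other diagrams of the same welded knot.

\subsection{The diagrams $D(w)$}
A \emph{zigzag} is a word whose letters are taken alternately from $\{x,x^{-1}\}$ and $\{y,y^{-1}\}$. Consider a zigzag
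\[
w=s_n\cdots s_2s_1,\qquad s_i=\begin{cases} y^{\ep_i}& \text{if $i$ is odd,}\\ x^{\ep_i}& \text{if $i$ is even,}\end{cases}
\]
of odd length $n\ge3$. We call such a word \emph{admissible}.

\begin{definition}
For an admissible word $w$, the diagram $D(w)$ has arcs $a_i$, indexed modulo $n$, and crossings $1,\ldots,n$. At the $i$-th crossing, $a_{i-1}$ passes under $a_i$ with sign $\ep_i$ and continues as $a_{i+1}$.
\end{definition}

Since $n$ is odd, this is a knot diagram. Its Gauss diagram is that of the standard $(2,n)$ torus knot, with the signs replaced by $\ep_1,\ldots,\ep_n$.

\begin{proposition}\label{prop:reduced}
The diagram $D(w)$ is reduced and alternating. If both signs occur in $w$, then it is cellularly embedded in the torus.
\end{proposition}

\begin{proof}
Each arc has one overcrossing, so $D(w)$ is alternating. The crossings are arranged in a cycle, and both outgoing strands of each crossing lead to the next one. Deleting a crossing point leaves this graph connected, so no crossing is nugatory.

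The regions of a cellularly embedded alternating diagram are bounded by the circles of its all-$A$ and all-$B$ states \cite[\S2]{BK1}. A state of $D(w)$ with $j\ge1$ disoriented smoothings has $j$ circles. The all-$A$ state is disoriented at the negative crossings and the all-$B$ state at the positive ones. Hence there are $n$ regions, and the Euler characteristic is $n-2n+n=0$.
\end{proof}

\subsection{Ladders}
For any word $w$ in $x$ and $y$, let $E(w)$ be the word diagram with two vertices $x,y$ and with the word $w$ on both edges.

\begin{definition}
Choose letters $z_1,\ldots,z_m$, where $z_i\in\{x_j^{\pm1},y_j^{\pm1}\mid 0\le j<i\}$. The associated \emph{ladder} is the word diagram
\[
x_0\xrightarrow{z_1}x_1\xrightarrow{z_2}\cdots\xrightarrow{z_m}x_m=y_0\xrightarrow{z_1}y_1\xrightarrow{z_2}\cdots\xrightarrow{z_m}y_m=x_0 .
\]
Define elements of the free group on $x,y$ recursively by
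\[
w_0=1,\qquad \bar x_i=x^{w_i},\qquad \bar y_i=y^{w_i},\qquad w_i=w_{i-1}\bar z_i,
\]
where $\bar z_i$ is $\bar x_j^{\pm1}$ or $\bar y_j^{\pm1}$ according as $z_i$ is $x_j^{\pm1}$ or $y_j^{\pm1}$. The \emph{value} of the ladder is $w_m$.
\end{definition}

A ladder has size $2m$. Whenever $z_i$ is $x_{i-1}^{\pm1}$ or $y_{i-1}^{\pm1}$, one of its two occurrences can be removed by (W2).

\begin{proposition}\label{prop:normal}
Every ladder with value $w$ is welded equivalent to $E(w)$. If $w$ is admissible, then $D(w)$ is also welded equivalent to $E(w)$.
\end{proposition}

\begin{proof}
Say that the edges ending at $x_i$ and $y_i$ have index $i$. A letter $x_j^{\pm1}$ or $y_j^{\pm1}$ with $1\le j<i$ on an edge of index $i$ can be replaced, using (W4) and an edge of index $j$, by letters with smaller subscripts. Do this repeatedly, for $i=m,m-1,\ldots,2$ in turn. Both edges of index $i$ then carry $\bar z_i$, written in the letters $x=x_0$ and $y=y_0$. Erasing the other vertices gives $E(w)$.

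For the second statement, take $m=n$, with $z_i=y_{i-1}^{\ep_i}$ for odd $i$ and $z_i=x_{i-1}^{\ep_i}$ for even $i$. Then $w_i=w_{i-1}s_i^{w_{i-1}}=s_iw_{i-1}$, so the value is $w$. At each index, one of the two edges can be removed by (W2) and (W3). What remains is $D(w)$, with $a_0=x_0$, $a_1=y_0=y_1$, $a_2=x_1=x_2$, and so on.
\end{proof}

\subsection{Calculations}

\begin{example}\label{ex:nine}
The ladder with $(z_1,\ldots,z_5)=(y_0,x_1,x_0,y_2,y_4)$ has $w_2=xy$, $w_3=xyx$, and $w_4=xyx\cdot y^{xy}$. Its value is the admissible word
\[
w=y\,x\,y\,x\,y^{-1}x^{-1}y\,x\,y .
\]
Three of its ten crossings can be removed by (W2). Hence the reduced alternating diagram $D(w)$, which has nine crossings, is welded equivalent to a diagram with seven. The latter has Gauss code
\[
O_2\,O_4\,O_6\,U_1\,O_5\,U_2\,U_3\,U_4\,O_1\,U_5\,O_3\,O_7\,U_6\,U_7 ,
\]
with all crossings positive. This is already a counterexample to Tait's first conjecture for welded knots.
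\end{example}

To compute the Alexander ideal, let the free group on $x,y$ act on $\ZZ[t^{\pm1}]$ on the right by
\begin{equation}\label{eqn:action}
u\cdot x=tu,\qquad u\cdot y=tu+1-t.
\end{equation}
A word $w$ with exponent sum $e$ acts by $u\mapsto t^eu+\beta(w)$, for some $\beta(w)\in\ZZ[t^{\pm1}]$.

\begin{lemma}\label{lemma:ideal}
Let $w$ be an admissible word with length $n$ and exponent sum $e$, and let $K$ be the welded knot of $D(w)$. Then $I(K)=(1-\beta(w),\,1+t^e)$ and $\det(K)=n$.
\end{lemma}

\begin{proof}
By \eqref{eqn:alex}, the two edges of $E(w)$ give the relations $(1-\beta(w))(x-y)=0$ and $(t^e+\beta(w))(x-y)=0$. This proves the first claim. At $t=-1$ we have $1+t^e=0$, since $e$ is odd, and the letters $x^{\pm1}$ and $y^{\pm1}$ act as the reflections in $0$ and $1$. Thus $\beta(w)$ specializes to $n+1$.
\end{proof}

\section{The tree polynomial of an alternating diagram}\label{sec-3}

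In this section we find a condition that forces an alternating diagram to have at least $\det(K)$ crossings. The diagram is not assumed to be reduced.

\subsection{Spanning trees and their levels}
A \emph{balanced graph} is a finite connected directed graph in which every vertex has two incoming and two outgoing edges, and one of the two outgoing edges at each vertex is marked. Loops and multiple edges are allowed. Every set of vertices has as many outgoing as incoming edges, so the graph is strongly connected.

Fix a root $r$. A \emph{tree} is a choice of one outgoing edge at each vertex other than $r$, such that no directed cycle is formed. Its \emph{level} $\ell(T)$ is the number of marked edges chosen. The \emph{tree polynomial} is
\[
P(s)=\sum_T s^{\ell(T)} .
\]

An alternating diagram with $N\ge1$ crossings gives a balanced graph whose vertices are its $N$ arcs. If $x$ passes under $y$ and continues as $z$, draw edges $y\to x$ and $y\to z$. Mark the first if the crossing is positive and the second if it is negative. The graph is connected because consecutive arcs have a common neighbor.

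\begin{lemma}\label{lemma:tree}
Let $P$ be the tree polynomial of an alternating diagram of $K$, with any root. Then $P(-t)\in I(K)$ and $P(1)=\det(K)$.
\end{lemma}

\begin{proof}
Put $s=-t$ and index each crossing by its overarc $y$. Up to a unit, the corresponding row of the Alexander matrix is $(1+s)y-sx-z$ or $(1+s)y-x-sz$, according to the sign. This is the Laplacian of the graph with weight $s$ on the marked edges and weight $1$ on the others. By the directed matrix-tree theorem \cite{Tu}, deleting the row and column of $r$ leaves a matrix with determinant $P(s)$. At $s=1$, all row sums and all column sums vanish, so all cofactors are equal.
\end{proof}

A vertex $v\ne r$ is \emph{switchable} in $T$ if replacing its chosen edge by its other outgoing edge gives a tree. Such a switch changes the level by $\pm1$.

\begin{lemma}\label{lemma:connected}
Any two trees are related by a sequence of switches. In particular, the exponents occurring in $P$ form an interval of integers.
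\end{lemma}

\begin{proof}
Given $T\ne T'$, choose a vertex $v$ at which they differ, as close to $r$ in $T'$ as possible. After its first edge, the path from $v$ to $r$ in $T'$ also lies in $T$. Hence $v$ is switchable in $T$, and switching it reduces the number of differences.
\end{proof}

\subsection{Three consecutive coefficients}

\begin{proposition}\label{prop:three}
Let $\Ga$ be a rooted balanced graph with $N$ vertices. If three consecutive coefficients of its tree polynomial are equal to $1$, then $P(1)\le N$.
\end{proposition}

\begin{proof}
We use induction on $N$. The hypothesis implies $N\ge3$.

Suppose first that some nonempty proper set $S$ of vertices has only one outgoing edge. The same then holds for its complement, so we may assume $r\notin S$. Let $u\to u'$ be the edge leaving $S$ and $v'\to v$ the edge entering it. Replace these by $u\to v$ and $v'\to u'$, keeping the marks at $u$ and $v'$. This gives two smaller balanced graphs, one on $S$ rooted at $u$ and one on the complement rooted at $r$. Let $P_1$ and $P_2$ be their tree polynomials.

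Every tree of $\Ga$ contains $u\to u'$, and the trees of $\Ga$ correspond to pairs of trees in the two smaller graphs. So $P$ is $P_1P_2$ or $sP_1P_2$. If both factors had at least two terms, then by Lemma \ref{lemma:connected} every coefficient of $P$ strictly between the first and last would be at least $2$. Thus one factor has a single term, necessarily with coefficient $1$. The result follows by induction applied to the other factor.

We may now assume that every nonempty proper set of vertices has at least two outgoing edges. In particular, there are no loops. Let $T$ be the unique tree at the middle one of the three levels. By Lemma \ref{lemma:connected}, it is related by a switch to the unique tree at each adjacent level. Hence $T$ has exactly two switchable vertices $a$ and $b$, one raising the level and one lowering it.

For $v\ne r$, let $S_v$ be the set of vertices whose path to $r$ in $T$ contains $v$, and let $v^*$ be the head of the edge out of $v$ that is not in $T$. Then $v$ is switchable if and only if $v^*\notin S_v$. Call $v$ a \emph{leaf} if $S_v=\{v\}$. As there are no loops, every leaf is switchable.

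Switching both $a$ and $b$ preserves the level, so it cannot give a tree. It therefore creates a directed cycle, and this cycle must use both new edges. Thus $a^*\in S_b$ and $b^*\in S_a$. Since $a^*\notin S_a$, we have $b\notin S_a$, and likewise $a\notin S_b$. Each of $S_a$ and $S_b$ contains a leaf, and the only possible leaves are $a$ and $b$. It follows that $a$ and $b$ are leaves, with $a^*=b$ and $b^*=a$.

Consequently $T$ consists of two paths
\[
a=a_1\to\cdots\to a_p\to c,\qquad b=b_1\to\cdots\to b_q\to c,
\]
meeting only at $c$, together with a path from $c$ to $r$. For $2\le i\le p$, the vertex $a_i$ is not switchable, so $a_i^*=a_j$ for some $j<i$. We claim that $j=i-1$. This is clear for $i=2$. For larger $i$, induction shows that each $a_j$ with $j\le i-2$ already has two incoming edges: one from $a_{j+1}$, and one from $a_{j-1}$ (from $b_1$ if $j=1$). This proves the claim. In the same way, $b_i^*=b_{i-1}$ for $2\le i\le q$.

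If $c\ne r$, then $c^*\in S_c$, and $S_c$ has only one outgoing edge, contrary to assumption. So $c=r$, and the two edges out of $r$ must end at $a_p$ and $b_q$. Thus $\Ga$ is obtained from an $N$-cycle by replacing each edge with a pair of oppositely directed edges. This graph has exactly $N$ trees.
\end{proof}

\section{Tait's first conjecture for welded knots}\label{sec-4}

We first determine, up to a factor of $2$, how far a reduced alternating diagram can be from minimal.

\begin{theorem}\label{thm:exp}
If a welded knot $K$ has a reduced alternating diagram with $n\ge2$ crossings, then $c_w(K)\ge\log_2 n+1$. For every odd $m\ge3$, there is a reduced alternating knot diagram on the torus with $n=(2^{m+1}-1)/3$ crossings whose welded knot satisfies
\[
c_w(K)\le 2m-1\le 2\log_2 n+1 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bankwitz} and Lemma \ref{lemma:det}, we have $n\le\det(K)\le2^{c_w(K)-1}$. This proves the first statement.

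For the second, take the ladder with $z_1=y_0$ and $z_i=x_{i-2}$ for $2\le i\le m$. Setting $\bar x_{-1}=y$, we have
\[
\bar x_0=x,\qquad \bar x_i=\bar x_{i-2}^{-1}\,\bar x_{i-1}\,\bar x_{i-2}\quad(i\ge1).
\]
By induction, $\bar x_i$ is a zigzag whose first and last letters are $x^{\pm1}$ if $i$ is even and $y^{\pm1}$ if $i$ is odd. Its length $\ell_i$ satisfies $\ell_{-1}=\ell_0=1$ and $\ell_i=\ell_{i-1}+2\ell_{i-2}$, and therefore $\ell_i+\ell_{i+1}=2^{i+2}$.

The value of the ladder is $w=\bar x_{-1}\bar x_0\cdots\bar x_{m-2}$. Since $m$ is odd, this is an admissible word of length
\[
n=1+4+16+\cdots+2^{m-1}=(2^{m+1}-1)/3 .
\]
It contains $\bar x_1=y^{-1}xy$, so both signs occur. By Proposition \ref{prop:reduced}, $D(w)$ is a reduced alternating diagram on the torus. By Proposition \ref{prop:normal}, it is welded equivalent to the ladder, which has $2m-1$ crossings after one application of (W2). Finally, $n\ge2^{m-1}$.
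\end{proof}

Theorem \ref{thm:exp} leaves open the possibility that every alternating welded knot has \emph{some} minimal diagram that is alternating. The next result rules this out, and so proves the conjecture of \cite[\S7]{BK2}.

\begin{theorem}\label{thm:nonalt}
For every $d\ge2$, there is a welded knot $K$ with
\[
c_w(K)\le 2^{d+2}(d+4)+6
\]
whose smallest alternating diagram has exactly $n=2^{(d+1)^2}+3(2^{d+1}+1)$ crossings. In particular, no minimal diagram of $K$ is alternating.
\end{theorem}

\begin{proof}
Put $L=2^d$, $M=L^{d+1}$, and $e=3(2^{d+1}+1)$, so that $n=2^{d+1}M+e$. In the free group on $x,y$, define
\[
g_0=y^{-1}x,\qquad g_{j+1}=x\,g_j^{-L}\,x^{-1}\,g_j^{L}.
\]
Suppose that $g_j$ reduces to a zigzag beginning with $y^{\pm1}$ and ending with $x$. Then the first two letters of $g_{j+1}$ cancel, and what remains is a zigzag of the same kind, $2L$ times as long. Hence $g_d^L$ is such a zigzag, with length $(2L)^{d+1}=2^{d+1}M$ and exponent sum $0$. It follows that
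\[
w=g_d^L\,w_+,\qquad\text{where } w_+=(yx)^{(e-1)/2}y,
\]
is admissible, with length $n$ and exponent sum $e$. Let $K$ be the welded knot of $D(w)$. It has an alternating diagram with $n$ crossings.

To bound $c_w(K)$, start with $E(w)$. Apply Lemma \ref{lemma:finger} to the vertex $x$ and the word $g_{d-1}^L$. Each copy of $g_d$ on the two old edges becomes a word $xp^{-1}$ of length $2$, and there are two new edges, with words $g_{d-1}^{\pm L}$. Shorten these in the same way using $g_{d-2}^L$, and continue down to $g_0$. In the end, each $j=0,\ldots,d$ contributes two words of length $2L$, and there are two copies of $w_+$. Therefore
\[
c_w(K)\le 4L(d+1)+2e=2^{d+2}(d+4)+6 .
\]

Next we examine the Alexander ideal. Under the action \eqref{eqn:action}, $g_0$ is a translation. If $g_j$ is translation by $\tau$, then $g_{j+1}$ is translation by $(1-t^{-1})L\tau$. So $g_d^L$ is translation by a multiple of $M$, and $\beta(w)\equiv\beta(w_+)$ modulo $M$. Put $s=-t$ and $\Phi(s)=1+s+\cdots+s^{e-1}$. Then
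\[
\beta(w_+)=(1-t)(1+t^2+\cdots+t^{e-1})=1+s\Phi(s),\qquad 1+t^e=(1-s)\Phi(s).
\]
By Lemma \ref{lemma:ideal}, the ideal $I(K)$ is contained in $(M,\Phi(s))$, and $\det(K)=n$.

Now take any alternating diagram of $K$, with $N$ crossings and tree polynomial $P$. By Lemma \ref{lemma:tree}, we have $P(1)=n$ and $P\equiv U\Phi$ modulo $M$ for some $U\in\ZZ[s^{\pm1}]$. For $i\in\ZZ/e$, let $p_i\ge0$ be the number of trees whose level is congruent to $i$ modulo $e$. Reducing modulo $s^e-1$ gives $p_i\equiv U(1)$ modulo $M$ for every $i$. Summing over $i$, we find that
\[
eU(1)\equiv n\equiv e \pmod M.
\]
As $e$ is odd and $M$ is a power of $2$, we get $U(1)\equiv1$ modulo $M$. Thus $p_i=1+Mk_i$, where the $k_i$ are nonnegative integers with sum $(n-e)/M=2^{d+1}$.

Every residue class contains the level of some tree, so by Lemma \ref{lemma:connected} there are $e$ consecutive positive coefficients of $P$. Each is at most the corresponding $p_i$, so all but at most $2^{d+1}$ of them equal $1$. Divide them into $2^{d+1}+1$ consecutive triples. One of these triples is $1,1,1$, and Proposition \ref{prop:three} gives $N\ge P(1)=n$.
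\end{proof}

For example, $d=3$ gives a welded knot with a diagram of $230$ crossings whose smallest alternating diagram has $65587$ crossings. As $d\to\infty$, the number $n$ exceeds every fixed power of $c_w(K)$.

\section{The welded crossing number of classical knots}\label{sec-5}

In this section we show that welded moves can also lower the crossing number of a classical knot. The saving comes from identities such as
\[
(aba^{-1}b^{-1})^3=(aba^{-1})(b^{-1}ab)(a^{-1}b^{-1}a)(ba^{-1}b^{-1}).
\]

\begin{lemma}\label{lemma:commutator}
For odd $m\ge1$, the element $(aba^{-1}b^{-1})^m$ of the free group on $a,b$ is a product of $m+1$ conjugates of $a^{\pm1}$ and $b^{\pm1}$.
\end{lemma}

\begin{proof}
In the periodic word $aba^{-1}b^{-1}aba^{-1}b^{-1}\cdots$, two letters whose positions differ by $2$ modulo $4$ are mutually inverse. We claim that every subword of length $4m-1$, with $m$ odd, is a product of $m$ conjugates of letters. The first and last letters of such a subword are mutually inverse, so it is a conjugate of the word between them. This settles the case $m=1$. For $m\ge3$, the word between them is a concatenation of subwords of lengths $3$, $3$, and $4(m-2)-1$, and the claim follows by induction. Appending one more letter proves the lemma.
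\end{proof}

Let $T_0$ be the alternating two-crossing clasp in which an arc joining the two top endpoints is hooked through an arc joining the two bottom endpoints. Choose its handedness so that its all-$A$ state consists of two vertical arcs with one circle between them. Fix $r\ge2$, and let $T$ be the blackboard $r$-parallel of $T_0$. Place the braid $\sigma_1\cdots\sigma_{r-1}$ below $T$, and place $k$ positive full twists on all $2r$ strands above $T$. Close up the resulting tangle as one closes a braid, and call the diagram $D_k$. The closure of $T_0$ is a knot, and $\sigma_1\cdots\sigma_{r-1}$ permutes its $r$ parallel copies cyclically. So $D_k$ represents a classical knot $K_k$.

\begin{proposition}\label{prop:upper}
For each odd $m\ge1$, there is a constant $C=C(r,m)$ such that
\[
c_w(K_{jm})\le 2r^2(m+1)j+C\qquad\text{for all } j\ge1 .
\]
\end{proposition}

\begin{proof}
Put $k=jm$. A full twist of the band of $2r$ strands is isotopic to a curl in the band. Draw each of the $k$ twists as a curl in which the band, followed away from $T$, passes first over and then under itself. Curls of either sign can be drawn in this way. We read all $2r$ strands in the direction away from $T$.

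At the $i$-th curl, every strand passes under the same $2r$ arcs in the same order, and so reads the same word $\delta_i$. The word $\delta_{i+1}$ is obtained from $\delta_i$ by replacing each arc $v$ with the arc $v^{\delta_i}$ on the same strand after the $i$-th curl. By (W4), it can be replaced by $\delta_i^{-1}\delta_i\delta_i=\delta_i$. Working back from the last curl and then erasing unused vertices, we replace the twist region by $2r$ edges, each carrying $\delta_1^k$. The size of the rest of the word diagram does not depend on $k$.

The letters of $\delta_1$ are the arcs at the top of $T$. In order across the band, these are $x_1,\ldots,x_r,x_r',\ldots,x_1'$, where $x_i$ and $x_i'$ are the two ends of the $i$-th upper strand of $T$. Each upper strand passes under the same $r$ arcs of the lower strands, so $x_i$ is joined to $x_i'$ by an edge whose word $h$ has length $r$ and is independent of $i$. The two halves of the band are oppositely oriented. Hence $\delta_1=(g\,g'^{-1})^{\pm1}$, where $g$ is a word of length $r$ in the $x_i$ and $g'$ is the same word in the $x_i'$. By (W4), we can replace $\delta_1$ by $(gh^{-1}g^{-1}h)^{\pm1}$.

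By Lemma \ref{lemma:commutator}, the $m$-th power of this word is freely equal to a product of $m+1$ conjugates of $g^{\pm1}$ and $h^{\pm1}$, and hence to a product of $r(m+1)$ conjugates of single letters. Apply Lemma \ref{lemma:finger} once for each of these conjugates, at a total cost independent of $j$. Each of the $2r$ long edges then carries a word of length $r(m+1)j$.
\end{proof}

For the lower bound, let $\Lambda_D(a,z)$ be the regular isotopy Kauffman polynomial, normalized so that a positive curl contributes a factor $a$. Then $F_K=a^{-\operatorname{wr}(D)}\Lambda_D$ is a knot invariant, where $\operatorname{wr}$ denotes the writhe. Writing $\deg$ for the highest degree in a variable, we use three standard facts about classical knots.
\begin{itemize}
\item[(a)] We have $F_K\in\ZZ[a^{\pm1},z]$ and $\deg_zF_K\le c(K)$ \cite{Th88}.
\item[(b)] The Thurston--Bennequin number of any Legendrian representative of $K$ is at most $-\deg_aF_K-1$ \cite{Ru,FT}.
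\item[(c)] The Kauffman bracket is $\langle D\rangle=\Lambda_D(-A^3,A+A^{-1})$. If $D$ is $A$-adequate, meaning that no circle of its all-$A$ state $S_A$ abuts itself, then $\deg_A\langle D\rangle=c(D)+2|S_A|-2$. Parallels of $A$-adequate diagrams are $A$-adequate \cite[Chapters 5, 15 and 16]{Li}.
\end{itemize}

\begin{proposition}\label{prop:lower}
There is a constant $C'=C'(r)$ such that $c(K_k)\ge 2r(2r-1)k-C'$ for all $k\ge1$.
\end{proposition}

\begin{proof}
The closure of $T_0$ is $A$-adequate, and hence so is the closure of $T$. In the all-$A$ state of the latter, the $2r$ strands outside $T$ lie on distinct circles. Inserting positive braids in these strands does not change the state, and each new crossing joins two distinct circles. So $D_k$ is $A$-adequate, and (c) gives
\[
\deg_A\langle D_k\rangle\ge c(D_k)\ge 2r(2r-1)k .
\]

A diagram in which the overstrand has the smaller slope at every crossing becomes a Legendrian front when its vertical tangencies are replaced by cusps. If the twist region of $D_k$ is drawn horizontally, then its crossings are of this type. The other crossings can be brought into this position by a planar isotopy that does not depend on $k$. This gives a front with $2\rho$ cusps, where $\rho$ is independent of $k$, and with Thurston--Bennequin number $\operatorname{wr}(D_k)-\rho$. By (b), we have $\deg_a\Lambda_{D_k}\le\rho-1$. Therefore, by (c) and (a),
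\[
2r(2r-1)k\le\deg_A\langle D_k\rangle\le\deg_z\Lambda_{D_k}+3\deg_a\Lambda_{D_k}\le c(K_k)+3(\rho-1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:classical}
For every $\ep>0$, there are infinitely many classical knots $K$ with $c_w(K)<(\frac12+\ep)\,c(K)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:upper} and \ref{prop:lower}, we have $c(K_{jm})\to\infty$ as $j\to\infty$, and
\[
\limsup_{j\to\infty}\frac{c_w(K_{jm})}{c(K_{jm})}\le\frac{r(m+1)}{(2r-1)m}.
\]
The right-hand side is $8/9$ for $r=2$ and $m=3$, and it tends to $1/2$ as $r,m\to\infty$.
\end{proof}

The construction needs at least four strands in the twist region, and it gives no saving for the two-strand twist regions of a planar alternating diagram. The following case of the question of Boden and Karimi therefore remains open.

\begin{problem}\label{prob:planar}
Is $c_w(K)=c(K)$ for every classical knot $K$ with a planar alternating diagram?
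\end{problem}

\begin{remark}
The corresponding statement for Wirtinger presentations is false. The twist knot with $2q+1$ crossings has group $\langle a,b\mid b=u^qau^{-q}\rangle$, where $u$ is the commutator of $b$ and $a^{-1}$ (see \cite[\S2.2]{CS}). Fix an odd $m$. With a number of new generators depending only on $m$, we can introduce the $m+1$ factors of $u^m$ given by Lemma \ref{lemma:commutator}. The defining relation then breaks into a chain of $q(m+1)/m+O(m)$ Wirtinger relations. So the group has a Wirtinger presentation with $(1+o(1))q$ generators. A positive solution to Problem \ref{prob:planar} must therefore use more than the size of Wirtinger presentations of the group.
\end{remark}

We also do not know whether the constant in Theorem \ref{thm:classical} is the right one.

\begin{problem}
Is $c(K)\le 2c_w(K)$ for every classical knot $K$? If not, is $c(K)/c_w(K)$ bounded on nontrivial classical knots?
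\end{problem}

\end{document}
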